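# Hyperbolic knots that are not almost-fibered: a proof by counting generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eudave-Muñoz, Guzmán-Tristán and Ramírez-Losada proved that infinitely many hyperbolic genus one knots are not almost-fibered. We give a short proof that uses no classification of surfaces or Heegaard splittings. For our knots, an explicit homomorphism shows that the group of the $3m$-fold cyclic cover needs at least $4m$ generators. If the knot were almost-fibered, $3m+3$ generators would suffice.

## 1. Introduction

Let $K\subset S^3$ be a knot with exterior $E$. Following Manjarrez-Gutiérrez [MG], a *circular handle decomposition* presents $E$ as
$$(R\times I)\cup N_1\cup B_1\cup\dots\cup N_s\cup B_s,$$
with the top surface glued back to $R\times 0$. Here $R$ is a connected Seifert surface, each $N_i$ is a nonempty collection of 1-handles, and each $B_i$ is a nonempty collection of 2-handles. The level surface after $N_i$ is *thick*, and the one after $B_i$ is *thin*.

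Every level is again a connected Seifert surface. Indeed, a generic flow line through a component of a level runs from the bottom copy of $R$ to the top one. Closing it up in $R$ gives a loop that crosses the component once, so the component cannot be a closed surface in $S^3$.

The *width* of the decomposition is the list of the numbers $2\,\mathrm{genus}(S)-1$, for the thick levels $S$, in non-increasing order. The *circular width* of $K$ is the lexicographically least width. The knot is *almost-fibered* if its circular width has exactly one entry. The following theorem answered a question of Boden.

**Theorem 1** (Eudave-Muñoz, Guzmán-Tristán, Ramírez-Losada [EGR]). *There are infinitely many hyperbolic genus one knots that are not almost-fibered.*

### Previous proofs

I know of two proofs. In both, the difficult step is to exclude width $(3)$, that is, a single 1-handle over a genus one Seifert surface.

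The proof in [EGR] uses knots with four disjoint genus one Seifert surfaces. Building on Valdez-Sánchez [V1], it analyzes annuli and pairs of pants in the four complementary regions and classifies all genus one Seifert surfaces. It then eliminates six possible positions of a weakly incompressible genus two surface.

The recent proof by Eudave-Muñoz, Guzmán-Tristán, Manjarrez-Gutiérrez and Ramírez-Losada [EGMR] covers more knots, including examples with three and with five such surfaces. It turns a decomposition of width $(3)$ into a closed manifold of Heegaard genus two. It then applies the classification theorems of Boileau–Zieschang [BZ] and Kobayashi [Ko], together with [V1, V2].

### What is new

We replace the difficult step by one homomorphism to a finite group (Lemma 6). In Section 2 we define a knot $K_n$ for each odd $n\ge3$, and we prove the following, which contains Theorem 1.

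**Theorem 2.** *Let $n\geq 3$ be odd.*

1. *$K_n$ has genus one.*
2. *Every circular handle decomposition for $K_n$, over a Seifert surface of any genus, has at least two 1-handles.*
3. *$K_n$ has circular width $(3,3)$, so it is not almost-fibered.*

*Moreover, $K_n$ is hyperbolic for all large $n$, and these hyperbolic knots represent infinitely many knot types.*

Statement 2 goes beyond excluding width $(3)$, since the genus is unrestricted. With statement 3, it shows that the Morse–Novikov number [PRW] of $K_n$ is $4$. We do not reprove the further classification results of [EGR, EGMR].

Statements 1–3 use only elementary handle theory, van Kampen's theorem and linear algebra. Hyperbolicity uses the Borromean rings and Thurston's Dehn surgery theorem.

Our knots are modelled on those of [EGR]. Their four building blocks are Valdez-Sánchez's simple pairs, whose surgery description appears in [EGMR, §2.1]. The general idea of measuring non-fiberedness by growth in cyclic covers appears in [Pa] and [DFV]. Nonabelian representations were used to bound Morse–Novikov numbers in [GP]. None of the results of these papers is needed below.

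## 2. The knots

Let $S^1=\mathbb R/\mathbb Z$ and $J=[\frac14,\frac34]\subset S^1$. In the torus $\widehat T=S^1\times S^1$, with coordinates $(x,y)$, put
$$T=(S^1\times J)\cup(J\times S^1),\qquad a=S^1\times\{\tfrac12\},\qquad b=\{\tfrac12\}\times S^1.$$
Thus $T$ is $\widehat T$ minus an open square around the origin $o$, and the curves $a,b\subset T$ cross once.

In $T\times\mathbb R/4\mathbb Z$ consider the four curves
$$c_0=a\times 0,\qquad c_1=b\times 1,\qquad c_2=a\times 2,\qquad c_3=b\times 3.$$
Perform Dehn surgery on them with coefficients
$$n,\quad n,\quad -n,\quad -n,$$
measured from the framings given by the surfaces $T\times i$. Call the result $E=E(n)$.

**Lemma 3.** *$E$ is the exterior of a knot $K_n\subset S^3$, and $T\times\frac12$ is a Seifert surface for $K_n$.*

*Proof.* Let $D=[-1,1]^2$, with coordinates $(u,v)$. Identify $\partial D$ with $\mathbb R/4\mathbb Z$ so that $(1,0),(0,1),(-1,0),(0,-1)$ correspond to $0,1,2,3$. Attach four-dimensional 2-handles to $T\times D$ along the curves $c_i\subset T\times\partial D$, with the framings above. The resulting 4-manifold $W$ has boundary
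$$\partial W=E\cup(\partial T\times D).$$
Let $K_n$ be the core of the solid torus $\partial T\times D$. The boundary of $T\times\frac12$ is a longitude of this solid torus, so it remains to show that $\partial W\cong S^3$.

The manifold $T\times D$ is the union of two trivial disk bundles over annuli:

- $S^1\times J\times D$, with base coordinates $(x,u)$ and fiber coordinates $(y,v)$. Its central annulus has boundary $c_0\cup c_2$.
- $J\times S^1\times D$, with base coordinates $(y,v)$ and fiber coordinates $(x,u)$. Its central annulus has boundary $c_1\cup c_3$.

They meet in the 4-cube $J\times J\times D$, with base and fiber interchanged. In other words, they are plumbed together once. Their product framings are the surface framings of the $c_i$.

The 2-handles extend each bundle to a disk bundle over a sphere, with Euler number $n+(-n)=0$. So $W$ is the plumbing
$$(S^2\times D^2)\cup(D^2\times S^2)\subset S^2\times S^2.$$
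The closure of its complement is a product of two disks. Hence $\partial W\cong S^3$. ∎

## 3. A decomposition of width (3,3)

**Lemma 4.** *$E$ has a circular handle decomposition of width $(3,3)$.*

*Proof.* Cut $E$ along the surfaces at heights $-\frac12$ and $\frac32$. Each of the two pieces is obtained from $M=T\times[-\frac12,\frac32]$ by surgery on $a\times0$ and $b\times1$. Write $T_-$ and $T_+$ for the bottom and top of $M$. It suffices to build each piece from a collar of $T_-$ with one 1-handle followed by one 2-handle.

Join $b\times1$ to $T_-$ by a vertical arc $\tau$ that misses $a\times0$. Let $V$ be a thin regular neighborhood of $T_-\cup\tau\cup(b\times1)$, and let $V'$ be the closure of $M\setminus V$. Then $V$ is the boundary connected sum of a collar of $T_-$ and a solid torus with core $b\times1$.

We claim that $V'$ has the same description, with $T_+$ and $a\times 0$. The annulus $b\times[-\frac12,1]$ meets $V'$ in a disk $\Delta$. The union of $V$ and a neighborhood of $\Delta$ is a regular neighborhood of $T_-\cup(b\times[-\frac12,1])$, and hence a collar of $T_-$. Therefore $V'$ cut along $\Delta$ is a collar of $T_+$.

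Now push $a\times0$ straight down to the surface $V\cap V'$. There it crosses $\partial\Delta$ exactly once, because $a$ crosses $b$ once. A regular neighborhood in $V'$ of the union of this curve and $\Delta$ is a solid torus whose core is isotopic to $a\times0$. A disk separates this solid torus from the rest of $V'$, which is a copy of $V'$ cut along $\Delta$. This proves the claim.

Surgery on the core of a solid torus gives a solid torus. So after the surgeries, each of $V$ and $V'$ is still a collar with one 1-handle attached. Turning the handle of $V'$ upside down gives the required 2-handle. The thick level $V\cap V'$ has genus two. ∎

## 4. Counting generators in cyclic covers

The *rank* of a group is the least size of a generating set. Let $E_k$ be the $k$-fold cyclic cover of $E$, corresponding to $H_1(E)=\mathbb Z\to\mathbb Z/k$. It can be built by cutting $E$ along any Seifert surface and gluing $k$ copies in a cycle.

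**Lemma 5.** *Suppose that $E$ has a circular handle decomposition with $h$ 1-handles in total, over a Seifert surface $R$ of genus $g$. Then*
$$\operatorname{rank}\pi_1(E_k)\le kh+2g+1.$$

*Proof.* A stack of $k$ copies of $E$ cut along $R$ is built from $R\times I$ with $kh$ 1-handles and some 2-handles. Its group is therefore generated by $2g+kh$ elements. Gluing the top to the bottom adds one generator. ∎

**Lemma 6.** *For odd $n\ge3$ and every $m\ge1$,*
$$\operatorname{rank}\pi_1(E_{3m})\ge 4m.$$

*Proof.* **Step 1: a quotient with a simple presentation.** Build $E_{3m}$ using the Seifert surface $T\times\frac12$. It is obtained from $T\times\mathbb R/12m\mathbb Z$ by $\pm n$ surgery on curves $c_i$, for $i\in\mathbb Z/12m$. Here $c_i=a\times i$ for even $i$ and $c_i=b\times i$ for odd $i$.

Replace $T$ by the closed torus $\widehat T$. This fills the boundary of $E_{3m}$ with a solid torus, so it replaces the group by a quotient. Pass to a further quotient $G$ by killing the vertical circle $o\times\mathbb R/12m\mathbb Z$. We use that circle as the base point.

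Let $\gamma_i$ be the straight horizontal loop through $o\times i$ that is parallel to $c_i$, oriented in the positive coordinate direction. It slides vertically to the heights $i\pm\frac12$ without meeting any surgery curve. So the group of the torus at height $i+\frac12$ has basis $\gamma_i,\gamma_{i+1}$.

The slab
$$\bigl(\widehat T\times[i-\tfrac12,i+\tfrac12]\bigr)\setminus c_i$$
is the product of the circle $\gamma_i$ with a once-punctured annulus whose boundary circles are $\gamma_{i-1}$ and $\gamma_{i+1}$. Its group is thus the direct product of $\langle\gamma_i\rangle$ and the free group on $\gamma_{i-1},\gamma_{i+1}$. The surface longitude of $c_i$ is $\gamma_i$. The meridian of $c_i$ is the loop around the puncture, which is $\gamma_{i-1}^{-1}\gamma_{i+1}$ up to orientation. Van Kampen's theorem gives
$$G=\Bigl\langle\, \gamma_i\ \ (i\in\mathbb Z/12m)\ \Bigm|\ \gamma_i\gamma_{i+1}=\gamma_{i+1}\gamma_i,\quad \gamma_i=(\gamma_{i-1}^{-1}\gamma_{i+1})^{\pm n}\,\Bigr\rangle .$$
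The signs depend on $i$ and will not matter.

**Step 2: a homomorphism.** Choose a prime $p$ dividing $n$, and a basis $e_j$ of $\mathbb F_p^{4m}$ indexed by $j\in\mathbb Z/4m$. Let $r_j$ be the point reflection
$$r_j(w)=e_j-w.$$
Send the generators of $G$ to affine maps of $\mathbb F_p^{4m}$ by
$$\gamma_{3j}\mapsto 1,\qquad \gamma_{3j+1}\mapsto r_j,\qquad \gamma_{3j+2}\mapsto r_j.$$
The images of $\gamma_0,\gamma_1,\gamma_2,\dots$ form the cyclic sequence
$$1,\ r_0,\ r_0,\ 1,\ r_1,\ r_1,\ 1,\ r_2,\ r_2,\ \dots$$
Adjacent terms commute, so the first family of relations holds. The second family has two cases.

- For $i=3j+1$ and $i=3j+2$, the relation reads $r_j=r_j^{\pm n}$. It holds because $r_j^2=1$ and $n$ is odd.
- For $i=3j$, it reads $1=(r_{j-1}^{-1}r_j)^{\pm n}$. It holds because $r_{j-1}^{-1}r_j$ is a translation and $p$ divides $n$.

Hence $\pi_1(E_{3m})$ maps onto the group $H$ generated by the $r_j$.

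**Step 3: the rank of $H$.** Every element of $H$ has the form $w\mapsto\pm w+t$. Suppose that $H$ is generated by $d$ such maps, with translation parts $t_1,\dots,t_d$. These maps preserve the linear span $U$ of $t_1,\dots,t_d$, so all of $H$ preserves $U$. Then $e_j=r_j(0)\in U$ for every $j$, and so $d\ge\dim U=4m$. ∎

## 5. Hyperbolicity

We use two classical facts.

**(A)** In $\mathbb R^3/\mathbb Z^3$, the complement of the three circles
$$\{(t,\tfrac12,0)\},\qquad\{(\tfrac12,t,\tfrac12)\},\qquad\{(0,0,t)\}\qquad(t\in S^1)$$
is homeomorphic to the complement of the Borromean rings. It has a complete hyperbolic metric of finite volume. See [Th, Chapter 3] for the metric, and [HP, §2] for the homeomorphism in exactly these coordinates.

**(B)** (Thurston's hyperbolic Dehn surgery theorem [Th, Theorems 5.8.2 and 6.5.6]; see also [NZ].) Let $X$ be an orientable complete hyperbolic 3-manifold of finite volume. Fix a nonempty set of its cusps. Let $X_n$ be a sequence of Dehn fillings of these cusps in which no slope is repeated on any cusp. Then, for all large $n$, the manifold $X_n$ is hyperbolic and $\operatorname{vol}X_n<\operatorname{vol}X$. Moreover, $\operatorname{vol}X_n\to\operatorname{vol}X$.

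**Lemma 7.** *$K_n$ is hyperbolic for all large odd $n$, and these knots represent infinitely many knot types.*

*Proof.* Let
$$X=(\operatorname{int}T\times\mathbb R/4\mathbb Z)\setminus(c_0\cup c_1\cup c_2\cup c_3).$$
Identify $\operatorname{int}T$ with $\widehat T\setminus\{o\}$, keeping $a$ and $b$ fixed. The map $(x,y,z)\mapsto(x,y,z/2)$ exhibits $X$ as a double cover of the manifold in (A). So $X$ is hyperbolic of finite volume.

The complement of $K_n$ is obtained by filling four cusps of $X$ with slopes $n,n,-n,-n$. By (B), it is hyperbolic for large $n$, and the volumes take infinitely many values. Volume is a knot invariant by Mostow–Prasad rigidity. ∎

## 6. Proof of Theorem 2

By Lemma 3, $K_n$ has genus at most one. The cyclic covers of the unknot exterior have cyclic groups, so $K_n$ is nontrivial by Lemma 6. This proves statement 1.

Consider a circular handle decomposition with $h$ 1-handles over a Seifert surface of genus $g$. Lemmas 5 and 6 give
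$$4m\le 3mh+2g+1\qquad\text{for all }m\geq 1.$$
Hence $h\ge\frac43$, and so $h\ge2$. This proves statement 2.

Since $K_n$ is nontrivial, every thin level has genus at least one, and every thick level has genus at least two. A width smaller than $(3,3)$ would therefore be empty or equal to $(3)$. These cases have $h=0$ and $h=1$ respectively, and statement 2 excludes both. By Lemma 4, the circular width is $(3,3)$. This proves statement 3.

The final assertion is Lemma 7. This completes the proof of Theorem 2, and hence of Theorem 1. ∎
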